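\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\BS}{\mathfrak S}\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathsf R}\newcommand{\lam}{\lambda}
\newcommand{\blam}{{\boldsymbol\lambda}}\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}\newcommand{\bu}{\mathbf u}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\pr}{prod}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Folding and decomposition numbers for Hecke algebras of type
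$G(p,p,n)$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime. By a theorem of Hu, the simple modules of the
Hecke algebra of type $G(p,1,pn)$ which split on restriction to type
$G(p,p,pn)$ are counted by a Hecke algebra of $\BS_n$. Hu suggested
that the decomposition matrices should be related too. In the
separated case they are, by formulas of Hu and Hu--Mathas. We prove
that in positive characteristic the non-separated analogue of these
formulas is false, even modulo $p$ and for any labelling of the simple
modules. In type $D$ it fails in every odd characteristic and at every
root of unity of even order at least $4$. We also show that the split
decomposition numbers of type $G(p,p,187p)$, as $p$ varies, differ
from their values over $\C$ in infinitely many characteristics in
which the Ariki--Koike algebras of size at most $187$ behave as over
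$\C$. Both results come from a family of Gram numbers which are the
traces of the powers of one explicit matrix.
\end{abstract}

\section{Introduction}

The Lie algebra $\widehat{\mathfrak{sl}}_e$ governs the representations
of Ariki--Koike algebras in two ways. Its crystals label the simple
modules over every field. In characteristic zero its canonical bases
also give the decomposition numbers, by Ariki's proof \cite{A1} of the
Lascoux--Leclerc--Thibon conjecture \cite{LLT}. The Hecke algebras of
type $G(p,p,n)$, among them those of type $D_n$, are fixed point
subalgebras of Ariki--Koike algebras. One would like to reduce their
representation theory to that of Ariki--Koike algebras over the same
field. Clifford theory does this except for the modules which split on
restriction.

For the number of simple modules the reduction is due to Geck
\cite{Ge} in type $D$ and to Hu \cite{H1} in general. Hu showed that
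the relevant automorphism acts on the crystal as a rotation of the
Dynkin diagram. The split simple modules are therefore counted by the
folded diagram, that is, by a smaller Ariki--Koike algebra, whatever
the characteristic. In \cite[Remark 6.19]{H1} he suggested that the
decomposition matrix of the smaller algebra should reappear in that of
type $G(p,p,n)$. For separated parameters Hu \cite{H2} and Hu--Mathas
\cite{HM1} found how it reappears: it is a finite Fourier transform of
the split decomposition numbers. We call the corresponding statement
for non-separated parameters the \emph{folding rule}
(Definition \ref{rule}). It is also what the folding of canonical bases
and quiver Hecke algebras (\cite{Lu}, \cite{Mc}) suggests. For type
$D_{2n}$ it says that the split decomposition numbers are
$\frac12(d^B\pm d^A)$, where $d^B$ and $d^A$ are decomposition numbers
for $B_{2n}$ and $\BS_n$ over the same field.

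In this paper we show that in positive characteristic the reduction
stops at the crystal. The folding rule implies a congruence modulo $p$
between two decomposition matrices. The congruence is true over $\C$.
We prove that for type $D$ it is false in every odd characteristic and
at every root of unity of even order at least $4$. For any prime $p$ it
is false in all but an explicit finite set of positive characteristics
(Theorem \ref{main1}). Moreover, the Fourier transform can depend on
the characteristic when the smaller algebras do not
(Theorem \ref{main2}). So no other characteristic-free formula in their
decomposition numbers can take the place of the rule.

The proofs rest on Theorem \ref{main3}. For the $m$-fold cover of a
cyclic quiver we construct a simple module with a one-dimensional
divided power weight space. We compute the square length of an integral
vector in this space to be $\pm\tr A^m$, for a matrix $A$ independent
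of $m$. Thus the cover and the base have different torsion primes. The
idea of producing torsion from a $1\times1$ form evaluated by Schubert
calculus is Williamson's \cite{W}, who obtained Fibonacci numbers in
this way and disproved James's conjecture; see \cite{Sp} for a small
counterexample. A failure of James's conjecture does not by itself
contradict the folding rule, which compares two algebras over one
field. The new point is a form which winds around the quiver and can be
computed on all covers at once.

The paper is organized as follows. Section 2 recalls quiver Hecke
algebras and Fock spaces. In Section 3 we formulate the folding rule
and state the main results, and Remark \ref{limits} says what they
leave open. Section 4 contains the construction. In Section 5 we
evaluate the traces and deduce Theorems \ref{main1} and \ref{main2}.

\section{Preliminaries}

Throughout, $\ell\ge2$ is an integer and $K$ is an algebraically closed
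field of characteristic $c\ge0$. Let $m\ge1$, let $q\in K$ have order
$m\ell$, and put $\eps=q^\ell$. We write $\HH_q(m,N)$ for the
Ariki--Koike algebra with generators $T_0,\dots,T_{N-1}$, the braid
relations of type $B_N$, and
$$T_0^m=1,\qquad (T_i+1)(T_i-q)=0\quad(1\le i<N).$$
For $m=1$ it is the Hecke algebra of $\BS_N$. Its Specht modules
$S^\blam$ are indexed by the $m$-multipartitions of $N$, whose
components we number by $j\in\Z/m\Z$. For a partition $\lam$ we put
$\lam^m=(\lam,\dots,\lam)$. The node $\gamma$ in row $a$ and column $b$
of component $j$ has \emph{content} and \emph{residue}
$$\ct\gamma=b-a\in\Z,\qquad \res\gamma=b-a+j\ell\in I:=\Z/m\ell\Z .$$
Note that content and residue together determine the component.

For $i\neq j$ in $I$ set
\begin{equation}\label{P}
P^h_{ij}(x,x')=(x'-x-h^2)^{\delta_{j,i+1}}(x-x'-h^2)^{\delta_{i,j+1}},
\end{equation}
and let $P^h_{ii}=0$. Let $\RR^h$ be the quiver Hecke algebra
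(\cite{KL}, \cite{R}) on $N$ strands over $\Z[h]$ attached to these
polynomials. Its generators are $e(\bi)$ ($\bi\in I^N$), $y_r$ and
$\psi_r$, and $\psi_r^2e(\bi)=P^h_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi)$. It
is graded, with $\deg h=1$ and $\deg y_r=2$, and it has an
anti-involution $*$ fixing the generators. Let $\RR$ be its quotient by
$h$, by $y_1$, and by the $e(\bi)$ with $i_1\notin\ell I$. We use the
following standard facts (\cite{BK1}, \cite{BK2}, \cite{KL}).
\begin{itemize}
\item $\RR\otimes K\cong\HH_q(m,N)$, and $\dim e(\bi)S^\blam$ is the
number of standard $\blam$-tableaux with residue sequence $\bi$.
\item Over any field the simple $\RR$-modules are absolutely simple and
self-dual with respect to $*$. Their characters
$(\dim e(\bi)D)_\bi$ are linearly independent over $\Z$.
\end{itemize}

A \emph{divided word} $\bu=i_1^{(k_1)}\cdots i_s^{(k_s)}$ is a residue
sequence $\bi$ cut into constant \emph{blocks}. Put
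$\psi_\bu=\psi_{w_0}e(\bi)$, where $w_0$ is the longest element of
$\BS_{k_1}\times\dots\times\BS_{k_s}$, and put $M[\bu]=\psi_\bu M$ for
a module $M$. This is the image of an idempotent defined over $\Z$. So
$M\mapsto M[\bu]$ is exact and commutes with base change, and
$\dim M[\bu]=\dim e(\bi)M/k_1!\cdots k_s!$.

A finite sequence $\bn=(n_0,n_1,\dots)$ in $\N$ defines a divided word
for every $m$. The word is a succession of \emph{steps}, and step $t$
consists of the $m$ blocks $(t+j\ell)^{(n_t)}$, $j\in\Z/m\Z$. No two of
these residues are adjacent, so their order is immaterial. An
\emph{$\bn$-tableau} $T$ assigns a step $T(\gamma)$ to each node. The
steps must increase strictly along rows and columns, and step $t$ must
consist of $n_t$ nodes of each residue $t+j\ell$. Then
$\dim S^\blam[\bn]$ is the number of $\bn$-tableaux of shape $\blam$.

The \emph{Fock space} has the $m$-multipartitions as a basis over
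$\Q(v)$. The operator $f_i$ sends $\blam$ to
$\sum_\gamma v^{k(\gamma)}(\blam\cup\gamma)$, summed over the addable
$i$-nodes $\gamma$. Here $k(\gamma)$ is the number of addable minus the
number of removable $i$-nodes of $\blam$ of content less than
$\ct\gamma$. After transposing diagrams and negating residues, this is
the Fock space of \cite{U} with multicharge
$(0,-\ell,\dots,-(m-1)\ell)$. The cyclic shift of the components
intertwines $f_i$ and $f_{i+\ell}$. Let $F_\bn$ be the monomial in
divided powers which applies step $0$ first, then step $1$, and so on.
The coefficient of $\blam$ in $F_\bn\emptyset$ is $\sum_Tv^{\deg T}$,
summed over the $\bn$-tableaux of shape $\blam$, where
\begin{equation}\label{deg}
\begin{split}
\deg T={}&\#\{\gamma\mid\res\gamma\in\ell I,\ \ct\gamma>0\}
-m\sum_t\binom{n_t}2+\sum_{T(\gamma')<T(\gamma)}\kappa(\gamma',\gamma),\\
\kappa(\gamma',\gamma)={}&\kappa_1+\kappa_{-1}-2\kappa_0 .
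\end{split}
\end{equation}
Here $\kappa_s=1$ if $\res\gamma'+s=\res\gamma$ and
$\ct\gamma'+s<\ct\gamma$, and $\kappa_s=0$ otherwise. Indeed, for any
partition we have
$$\sum_{\text{addable}}x^{\ct\gamma}-\sum_{\text{removable}}x^{\ct\gamma}
=1+(x+x^{-1}-2)\sum_{\text{nodes}}x^{\ct\gamma}.$$

\begin{thm}[\cite{A1}, \cite{BK2}, \cite{U}]\label{ariki}
The canonical basis of the submodule generated by $\emptyset$ is
indexed by the simple $\RR\otimes\Q$-modules $D$. Write
$$G(D)=\sum_\blam d_{\blam D}(v)\,\blam,\qquad
F_\bn\emptyset=\sum_Da_{\bn D}(v)\,G(D).$$
\begin{enumerate}
\item[(1)] We have $d_{\blam D}\in\N[v]$, and $d_{\blam D}(1)$ is the
decomposition number $[S^\blam:D]$ over $\C$. Modulo $v$, the vectors
$G(D)$ are distinct multipartitions.
\item[(2)] The polynomial $a_{\bn D}\in\N[v,v^{-1}]$ is invariant under
$v\mapsto v^{-1}$, and $a_{\bn D}(1)=\dim D[\bn]$.
\end{enumerate}
\end{thm}

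\section{Split decomposition numbers of $\HH_q(p,p,pn)$}

Let $p$ be a prime, let $q\in K$ have order $p\ell$, and let
$\eps=q^\ell$. In particular $c\nmid p\ell$. The automorphism $\sigma$
of $\HH_q(p,pn)$ sends $T_0$ to $\eps T_0$ and fixes the other
generators. Twisting a module by $\sigma$ shifts all residues by
$\ell$. The fixed point subalgebra is the Hecke algebra
$\HH_q(p,p,pn)$ of type $G(p,p,pn)$. These are all the non-separated
parameters except those with $\ell=1$, for which no simple module
splits \cite[Corollary 6.12]{H1}.

We recall the Clifford theory (\cite{A2}, \cite{H1}, \cite{HM1}). Let
$\Sigma$ be the set of simple $\HH_q(p,pn)$-modules $D$ with
$D^\sigma\cong D$. Each $D\in\Sigma$ restricts to a sum of $p$ simple
modules $D_j$, $j\in\Z/p\Z$, which conjugation by $T_0$ permutes
cyclically. For $\lam\vdash n$, the generic Specht module $S^{\lam^p}$
splits in the same way into modules $S^\lam_i$. All other simple
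modules and generic Specht modules remain irreducible. The only
decomposition numbers of $\HH_q(p,p,pn)$ which Clifford theory does not
determine from those of $\HH_q(p,pn)$ are the $[S^\lam_i:D_j]$. For
given $\lam$ and $D$ they depend only on $j-i$, and their sum over $j$
is $[S^{\lam^p}:D]$. Since $p$ is prime, the remaining information is
the number
$$t(\lam,D)=\sum_j\omega^j\,[S^\lam_0:D_j],\qquad\omega=e^{2\pi i/p}.$$
It is well defined up to a power of $\omega$, and
\begin{equation}\label{tmod}
t(\lam,D)\equiv[S^{\lam^p}:D]\pmod{1-\omega}.
\end{equation}

Let $d_{\lam\mu}=[S^\lam:D^\mu]$ be the decomposition numbers of the
Hecke algebra $\HH_{q^p}(1,n)$ of $\BS_n$ over $K$. Here $\mu$ runs over
the set $\mathcal K_n$ of $\ell$-restricted partitions of $n$. Hu's
theorem \cite[Theorem 6.10 and Remark 6.14]{H1} gives
$|\Sigma|=|\mathcal K_n|$.

\begin{dfn}\label{rule}
The \emph{folding rule} holds for $(K,q,n)$ if there is a bijection
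$\theta:\mathcal K_n\to\Sigma$ such that each $t(\lam,\theta\mu)$ is
$d_{\lam\mu}$ times a power of $\omega$. The \emph{folding congruence}
holds if there is a bijection $\theta$ such that
\begin{equation}\label{cong}
[S^{\lam^p}:\theta\mu]\equiv d_{\lam\mu}\pmod p
\qquad\text{for all }\lam\vdash n,\ \mu\in\mathcal K_n .
\end{equation}
\end{dfn}

No precise conjecture is made in \cite{H1}. The rule is modelled on the
separated formula \cite[Theorem D]{HM1}. By (\ref{tmod}) it implies the
congruence. We first check that the congruence is true over $\C$. This
is a Fock space version of the reduction modulo $p$ of Shoji--Zhou
\cite{SZ} and Ma--Shoji--Zhou \cite{MSZ}.

\begin{prop}\label{zero}
The folding congruence holds when $K=\C$.
\end{prop}

\begin{proof}
We take coefficients in $\mathbb F_p[v,v^{-1}]$. Let $\pi$ send
$\lam^p$ to $\lam$ and all other $p$-multipartitions to $0$. The cyclic
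shift acts on the $\bn$-tableaux of shape $\lam^p$ and preserves
degrees. Its fixed points are the $(T,\dots,T)$ with $T$ of shape
$\lam$, and these have degree $p\deg T$ by (\ref{deg}). So
$\pi(F_\bn\emptyset)$ is the level one vector $F_\bn\emptyset$ with $v$
replaced by $v^p$. On the other hand, $a_{\bn D}$ and $\pi G(D)$ are
constant on $\sigma$-orbits, so
$\pi(F_\bn\emptyset)=\sum_{D\in\Sigma}a_{\bn D}\,\pi G(D)$.

By the algorithm of \cite{LLT}, $G(D^\mu)$ is a combination of vectors
$F_\bn\emptyset$ with bar-invariant coefficients. Hence
$G(D^\mu)|_{v\mapsto v^p}=\sum_{D\in\Sigma}b_D\,\pi G(D)$ with each
$b_D$ bar-invariant. Modulo $v$ the $\pi G(D)$ are distinct partitions.
Looking at the lowest power of $v$, we see that the $b_D$ are constants.
Then one of them is $1$ and the others are $0$. This defines an
injection $\theta$, which is bijective by Hu's theorem. Now put $v=1$.
\end{proof}

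Let $\beta_p$ be the constant term of $(x+1+x^{-1})^p$, and put
$$\Delta_p=3^p-\tfrac12\bigl(5\beta_p-(-1)^p\bigr).$$
As $\beta_p$ is odd and at most $3^{p-1}$, this is a positive integer.
We have $\Delta_2=2$, $\Delta_3=9$ and $\Delta_5=115$. We can now state
the first main result.

\begin{thm}\label{main1}
Let $p$ be a prime and $\ell\ge2$. Let $K$ have characteristic $c>0$,
and let $q\in K$ have order $p\ell$. If $c\nmid\Delta_p$, then the
folding congruence, and hence the folding rule, fails for infinitely
many $n$. The condition $c\nmid\Delta_p$ is automatic for $p=2,3$.
\end{thm}

Thus the formula $\frac12(d^B\pm d^A)$ for type $D_{2n}$ fails in every
odd characteristic and for every $q$ of even order at least $4$.
However the simple modules are matched, one of the numbers which it
predicts is not an integer. In the second main result $n$ is fixed.

\begin{thm}\label{main2}
Let $\ell=2$ and $n=187$. For infinitely many primes $c$ there is an odd
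prime $p\ne c$ such that the following hold over a field $K$ of
characteristic $c$.
\begin{enumerate}
\item[(1)] For all $e\ge2$, every Ariki--Koike algebra of size at most
$n$, whose Hecke parameter has order $e$ and whose cyclotomic
parameters are powers of it, has the same decomposition matrix as its
counterpart over $\C$.
\item[(2)] The matrix $(t(\lam,D))$ of $\HH_q(p,p,pn)$ over $K$ cannot
be obtained from the one over $\C$ by permuting the columns and
multiplying the entries by powers of $\omega$.
\end{enumerate}
\end{thm}

Both theorems follow from the next one. For $w\ge1$, consider the graph
whose vertices are the partitions $\xi=(\xi_1,\xi_2)$ with
$w\ge\xi_1\ge\xi_2\ge0$. Two vertices are joined if they differ by
$(1,-1)$, and there is a loop at $\xi$ if $\xi_1>\xi_2$. Let $A_w$ be
its adjacency matrix, with entries $0$ and $1$, and put
$$z_m(w)=\tr A_w^{\,m}>0 .$$

\begin{thm}\label{main3}
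For each $\ell\ge2$ and $w\ge1$ there are a partition $\nu$ with more
than $w$ rows, and sequences $\bn^0$ and $\bn$, with the following
property. Let $m\ge1$, let $c>0$, and let $q\in K$ have order $m\ell$.
Then $\dim S^{\nu^m}[\bn^0]=1$, and the unique composition factor $D(m)$
of $S^{\nu^m}$ with $D(m)[\bn^0]\neq0$ satisfies
$$\dim D(m)[\bn]=\begin{cases}
1&\text{if $c\nmid z_m(w)$,}\\
0&\text{if $c$ divides $z_m(w)$ to an odd power.}\end{cases}$$
For $\ell=w=2$ the partition $\nu$ has size $187$.
\end{thm}

For example, $z_1(2)=3$ and $z_2(2)=5$. It will follow that the folding
rule fails for the Iwahori--Hecke algebra of type $D_{374}$ at
$q=\sqrt{-1}$ in characteristics $3$ and $5$. In the first case the
weight space vanishes for $\BS_{187}$ and survives for $B_{374}$. In the
second case the opposite happens.

\begin{rem}\label{limits}
We do not locate the entry at which (\ref{cong}) fails, and we do not
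claim that our examples are minimal. For $p\ge5$, Theorem \ref{main1}
leaves open the characteristics dividing $\Delta_p$. We give no formula
for the numbers $t(\lam,D)$ in positive characteristic, and
Theorem \ref{main2} does not exclude one which uses Ariki--Koike
algebras of size greater than $n$.
\end{rem}

\section{Proof of Theorem \ref{main3}}

We fix $\ell$, $w$ and $m$. We shall construct an operator $X$ from the
$\bn^0$-space to the $\bn$-space and compute the scalar $X^\dagger X$ in
a seminormal form. We then show that in characteristic zero the
$\bn$-space of the simple module is a line, and reduce modulo $c$.

\subsection*{A seminormal form}

The following module is a form of the seminormal representations of
Hu--Mathas \cite{HM2} and Evseev--Mathas \cite{EM}. Fix a
multipartition $\blam$ of $N$. View a standard tableau $T$ as an
ordering $\gamma_1,\dots,\gamma_N$ of its nodes, and let $M$ be the space
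of complex functions on the standard tableaux. For each unordered pair
of nodes of different residues, choose a square root
$\rho(\gamma,\gamma')$ of $P^1_{\res\gamma,\res\gamma'}(\ct\gamma,\ct\gamma')$.
Let $e(\bi)$ project onto the tableaux with residue sequence $\bi$, and
put $(y_rf)(T)=\ct(\gamma_r)f(T)$ and
$$(\psi_rf)(T)=\begin{cases}
\dfrac{f(T)-f(s_rT)}{\ct\gamma_{r+1}-\ct\gamma_r}
&\text{if }\res\gamma_r=\res\gamma_{r+1},\\[10pt]
\rho(\gamma_r,\gamma_{r+1})\,f(s_rT)&\text{otherwise.}\end{cases}$$
If $s_rT$ is not standard, then $\gamma_r$ and $\gamma_{r+1}$ are
neighbours in a row or a column, and $\rho=0$. Two nodes with the same
residue and content lie on one diagonal, so they are at least three
places apart in $T$. Hence no denominator vanishes, here or in a braid
relation. The computation for the polynomial representation
(\cite{KL}, \cite{R}) therefore applies, and $M$ is a module for
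$\RR^h$ at $h=1$.

Let a generator $r$ of degree $k$ act on $M\otimes\C[h^{\pm1}]$ as
$r\otimes h^k$. The $y_r$ are diagonalizable with eigenvalues in
$h^2\Z$, so the submodule generated by $M$ is a $\C[h]$-lattice. Its
reduction $M_0$ at $h=0$ is an $\RR\otimes\C$-module with the character
of $S^\blam$. If an element of degree $0$ acts on $M[\bu]$ by a scalar,
then it acts on $M_0[\bu]$ by the same scalar.

\subsection*{Postponing nodes}

We use three moves on divided words, as in the thick calculus of
\cite{KLMS}:
$$i^{(k+k')}\to i^{(k)}i^{(k')},\qquad i^{(k)}i^{(k')}\to i^{(k+k')},
\qquad i^{(k)}j^{(k')}\to j^{(k')}i^{(k)}\quad(i\ne j).$$
For any module, each move $\bu\to\bu'$ gives a map from the $\bu$-space
to the $\bu'$-space. For a split it is the inclusion. For a merge it is
multiplication by the element $\psi_x$ with
$\psi_{\bu'}=\psi_x\psi_\bu$. For a crossing it is multiplication by
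$\psi_x$, where $x$ exchanges the two blocks; here
$\psi_x\psi_\bu=\psi_{\bu'}\psi_x$.

Suppose that a module $D$ carries a bilinear form with
$\langle rx,x'\rangle=\langle x,r^*x'\rangle$. Since
$\psi_\bu^*=\psi_\bu$, we get a form on $D[\bu]$ by
\begin{equation}\label{form}
(\psi_\bu x,x')=\langle x,x'\rangle\qquad(x\in D,\ x'\in D[\bu]).
\end{equation}
The identities above show that each move is adjoint to the reverse
move. For a composite $X$ of moves, we write $X^\dagger$ for the
composite of the reverse moves in the opposite order.

In the seminormal form, $M[\bu]$ consists of the functions which are
symmetric in each block. So it has a basis indexed by the tableaux
taken up to order within blocks. A split is a pullback. A merge is a
sum with coefficients $\pm\prod(\ct\gamma-\ct\gamma')^{-1}$, with a
fixed sign. A crossing multiplies by $\prod\rho(\gamma,\gamma')$. In
these products $\gamma$ runs over one block and $\gamma'$ over the
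other.

To \emph{postpone $\delta$ nodes at step $t$}, split off the last
$\delta$ letters of each block of step $t$. Cross them forward to the
block of the same residue in step $t+\ell$, and merge them with it. Let
$X_t$ be the resulting map. For a formal sum $W=\sum m_k[k]$ of nonzero
integers $k$, write $\pr W=\prod k^{m_k}$ and $\sgn W=\sum m_k\sgn k$.

\begin{lem}\label{post}
On $M$, the $(T',T)$-entry of $X_t$ and the $(T,T')$-entry of
$X_t^\dagger$ vanish unless $T'$ is obtained from $T$ by moving a set $E$
of nodes from step $t$ to step $t+\ell$. In that case their product is
$\pm\pr W$, with a sign independent of $T$ and $T'$, and
$\deg T'-\deg T=\sgn W$. Here
$$W=\sum_{\gamma\in E}\bigl(W_\gamma^{t+1,\,1}+W_\gamma^{t+\ell-1,\,-1}
-W_\gamma^{t,\,0}-W_\gamma^{t+\ell,\,0}\bigr),$$
and $W_\gamma^{t',s}=\sum[\ct\gamma-\ct\gamma'+s]$, summed over the
$\gamma'\notin E$ with $T(\gamma')=t'$ and $\res\gamma'=\res\gamma+s$.
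\end{lem}

\begin{proof}
If $T$ and $T'$ are both tableaux, then the nodes of $E$ are
incomparable with all other nodes of steps $t,\dots,t+\ell$. So the
intermediate tableaux are standard. Also no entry of $W$ is zero, since
nodes on equal or adjacent diagonals of one component are comparable.
Only steps $t+1$ and $t+\ell-1$ contain residues adjacent to those of
$E$. The product formula now follows from (\ref{P}) and the description
of the moves.

For the degree, use (\ref{deg}), where each pair of nodes in one block
contributes $-1$. Put $k=\ct\gamma-\ct\gamma'+s$. For $s=\pm1$, moving
$\gamma$ past $\gamma'$ changes the corresponding term by $\sgn k$. For
$s=0$, both the split and the merge change it by $-\sgn k$.
\end{proof}

\subsection*{The partition and the two words}

Put $t_0=(w+13)(\ell-1)$. From now on we subtract $t_0$ from the numbers
of all steps. Row $a$ \emph{starts} at time $(a-w-14)(\ell-1)$, and it
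\emph{finishes} at the time $\phi_a$ given by the table
$$\begin{array}{c|c|c|c|c|c|c}
a&1,2,3,4&5&6&V&U&\ge w+15\\\hline
\phi_a&1&\ell&\ell+1&2\ell&2\ell+1&3\ell
\end{array}$$
where $V=\{7,\dots,w+11\}$ and $U=\{w+12,w+13,w+14\}$. We take all the
rows which start before time $3\ell$. Row $a$ has one node $(a,t)$ for
each integer \emph{time} $t$ from its starting time up to $\phi_a-1$.
Since $\phi_{a+1}-\phi_a\le\ell-1$, this defines a partition $\nu$. For
$\ell=w=2$ it is
$$\nu=(16,15,14,13^4,12,11,10,9,8,7^2,6,5^2,4,3,2,1)\vdash187 .$$

In $\nu^m$, say that row $a$ of component $j$ lies on \emph{track}
$k=j-a+1\in\Z/m\Z$. The node $(a,t)$ on track $k$ has
\begin{equation}\label{ct}
\text{content }\ t_0+t-(a-1)\ell,\qquad\text{residue }\ t_0+t+k\ell .
\end{equation}
The node to its right is $(a,t+1)$ on track $k$. The node below it is
$(a+1,t+\ell-1)$ on track $k-1$.

Let $n^0_t$ be the number of nodes of $\nu$ of time $t$. Thus $\bn^0$ is
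the ladder word of \cite{LLT}, and assigning to each node its time gives
an $\bn^0$-tableau $T^0$ of shape $\nu^m$. Put
$$\delta_0=1,\qquad\delta_t=2\quad(\ell\le t<2\ell),\qquad
\delta_t=0\ \text{ otherwise},$$
and define $\bn$ by $n_t=n_t^0+\delta_{t-\ell}-\delta_t$. Let $X$ be the
operator which postpones $\delta_t$ nodes at step $t$, successively for
$$t=2\ell-1,\ 2\ell-2,\ \dots,\ \ell+1,\quad\text{then }t=0,\quad
\text{then }t=\ell .$$
It maps the $\bn^0$-space of any module to its $\bn$-space.

A \emph{configuration} is a family $(g_k,Q_k,R_k)_{k\in\Z/m\Z}$. Here
$g_k\in\{1,2,3,4\}$, $Q_k$ is a two-element subset of $V$, and $R_k$ is
a two-element subset of
$$Z_k=\{g_k+1,\,6\}\cup Q_k .$$
Put $L_k=V\setminus Q_k$ and
\begin{align*}
W_k^+&=[4-g_k]+\sum_{a\in Q_k,\ a'\in U}[a'-a-1]
+\sum_{a\in R_k,\ a'\in L_{k-1}}[a'-a-1],\\
W_k^-&=\sum_{a'\le4,\ a'\ne g_k}[a'-g_k]+\sum_{a\in Q_k,\ a'\in L_k}[a'-a]
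+\sum_{a\in R_k,\ a'\in Z_k\setminus R_k}[a'-a].
\end{align*}
Both sums have $2w+13$ terms. Call the configuration \emph{admissible}
if $[0]$ occurs in no $W_k^+$. This means that for all $k$
\begin{equation}\label{adm}
g_k\le3,\qquad w+11\notin Q_k,\qquad
a+1\in Q_{k-1}\ \text{ for all $a\in R_k$ with $a\ge6$.}
\end{equation}

\begin{lem}\label{tabs}
The only $\bn^0$-tableau of shape $\nu^m$ is $T^0$. The $\bn$-tableaux
of this shape are in bijection with the admissible configurations.
\end{lem}

\begin{proof}
In either case the step of a node is its time plus $\ell$ times an
integer, which we call its \emph{delay}. The steps increase strictly
along rows and columns if and only if the delays increase weakly. The
first node of a component has the least possible time, so all delays
are nonnegative. Call a node \emph{late} if its delay is positive.

Let $E_{t,k}$ be the set of nodes of residue $t_0+t+k\ell$ whose time is
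at most $t$ and whose step is greater than $t$. By counting nodes of
this residue, $E_{t,k}$ is empty for an $\bn^0$-tableau. This proves the
first claim. For an $\bn$-tableau the same count gives
$|E_{t,k}|=\delta_t$.

Thus a late node has time $0$ or time in $[\ell,2\ell-1]$, and all nodes
to its right are late. It follows that $E_{0,k+1}$ is a single node
$(g_k,0)$ with $g_k\le4$. For $\ell<t<2\ell$, the set $E_{t,k}$ consists
of the nodes $(a,t)$ on track $k$ with $a$ in a two-element set
$Q_k\subset V$ which does not depend on $t$. Finally, $E_{\ell,k}$
consists of two of the following four nodes: the nodes $(a,\ell)$ on
track $k$ with $a\in\{6\}\cup Q_k$, and the node $(g_k,0)$ on track
$k+1$. We label the first three by $a$. We label the last by $g_k+1$,
since by (\ref{ct}) it has the content and residue of a node
$(g_k+1,\ell)$ on track $k$. This identifies $E_{\ell,k}$ with a subset
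$R_k\subset Z_k$.

Conversely, a configuration determines delays which give the numbers
$n_t$ and increase weakly along rows. It remains to check the columns.
There is a node below $(g_k,0)$ only if $g_k=4$, and that node is not
late. For $a\in Q_k$ and $t>\ell$, there is a node below $(a,t)$ only if
$a=w+11$ and $t=\ell+1$, and again it is not late. For $a\in R_k$ with
$a\ge6$, the node below $(a,\ell)$ is late exactly when
$a+1\in Q_{k-1}$, and then both have delay $1$. So the column condition
is (\ref{adm}).
\end{proof}

\begin{lem}\label{weights}
Let $T$ be the tableau of an admissible configuration, and put
$W(T)=\sum_k(W_k^+-W_k^-)$. On $M$, the product of the $(T,T^0)$-entry of
$X$ and the $(T^0,T)$-entry of $X^\dagger$ is $\pm\pr W(T)$, with a sign
independent of $T$. Moreover $\deg T-\deg T^0=\sgn W(T)$, and
$X^\dagger X$ has degree $0$.
\end{lem}

\begin{proof}
There is only one way to reach $T$ from $T^0$: the set postponed at step
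$t$ must be $\bigcup_kE_{t,k}$. In the chosen order, a node is postponed
only after any nodes to its right and below it. So all intermediate
fillings are tableaux, and we may add up the sums $W$ of
Lemma \ref{post}.

Consider a node with label $a$ in $E_{t,k}$, where the label is the row
unless it was changed above. The relevant nodes of steps $t$ and $t+1$
lie on track $k$, and by (\ref{ct}) the one in row $a'$ gives the entry
$\ell(a'-a)$. The relevant nodes of steps $t+\ell-1$ and $t+\ell$ lie on
track $k-1$ and give $\ell(a'-a-1)$. We divide all entries by $\ell$. A
row present in both steps of either pair cancels. Row $a'$ starts at
time $t+1$ if and only if row $a'+1$ starts at time $t+\ell$, because
$t+\ell<3\ell$. These two rows contribute $[a'-a]$ and $-[a'-a]$, and
cancel as well. The remaining terms are as follows.
\begin{itemize}
\item Let $\ell<t<2\ell$ and $a\in Q_k$. We get
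$-\sum_{a'\in L_k}[a'-a]$ from $t=2\ell-1$, and
$\sum_{a'\in U}[a'-a-1]$ from $t=\ell+1$, and nothing else.
\item Let $t=0$ and $a=g_k$. Steps $0$ and $1$ give
$-\sum_{a'\le4,\,a'\neq a}[a'-a]$. Steps $\ell-1$ and $\ell$ differ by
row $5$, which gives $[4-a]$.
\item Let $t=\ell$ and $a\in R_k$. By now step $\ell$ has received the
node labelled $g_k+1$, and step $\ell+1$ has lost the rows $Q_k$. These
two steps give $-\sum_{a'\in Z_k\setminus R_k}[a'-a]$. Step $2\ell-1$
has lost the rows $Q_{k-1}$, so steps $2\ell-1$ and $2\ell$ give
$\sum_{a'\in L_{k-1}}[a'-a-1]$.
\end{itemize}
The total is $W(T)$. It has equally many positive and negative terms, so
dividing by $\ell$ did not change the product. The degree of
$X^\dagger X$ is twice the difference of these two numbers of terms, so
it is $0$.
\end{proof}

\begin{lem}\label{degree}
Every $\bn$-tableau $T$ of shape $\nu^m$ satisfies $\deg T\ge\deg T^0$,
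and equality holds for exactly one $T$.
\end{lem}

\begin{proof}
Put $\sigma_k=\sgn(W_k^+-W_k^-)$, and let $\iota_k$ be the number of
pairs $(a,a')\in R_k\times(Z_k\setminus R_k)$ with $a'<a$. For $a\in V$
put $\chi(a)=\sum_{a'\in V}\sgn(a'-a)=w+18-2a$. The three parts of
$W_k^-$ contribute $5-2g_k$, $\sum_{a\in Q_k}\chi(a)$ and $4-2\iota_k$.
The first two parts of $W_k^+$ contribute $1$ and $6$.

In the third part of $W_k^+$, each $a\in R_k\setminus Q_k$ contributes
$|L_{k-1}|=w+3$. If $a\in R_k\cap Q_k$, then $a+1\in Q_{k-1}$, and $a$
contributes $\chi(a+1)-\eta_a$. Here $\eta_a=1$ if $a+1$ is the smaller
element of $Q_{k-1}$, and $\eta_a=-1$ otherwise. Since
$|R_k\setminus Q_k|=|Q_k\setminus R_k|$, we obtain
$$\sigma_k=2(g_k-1)+2\iota_k+\sum_{a\in Q_k\setminus R_k}(2a-15)
-\sum_{a\in Q_k\cap R_k}(2+\eta_a).$$
Write $Q_k=\{a<b\}$, so that $a\ge7$ and $b\ge8$. There are four cases.
\begin{enumerate}
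\item[(i)] If $Q_k\cap R_k=\emptyset$, then $\sigma_k\ge0$, with equality
exactly when $g_k=1$ and $Q_k=\{7,8\}$.
\item[(ii)] If $Q_k\cap R_k=\{a\}$, then $\iota_k\ge1$ and
$\sigma_k\ge2+1-3=0$. Equality forces $b=8$ and $\eta_a=1$.
\item[(iii)] If $Q_k\cap R_k=\{b\}$, then $\iota_k\ge2$ and
$\sigma_k\ge4-1-3=0$. Equality forces $a=7$ and $\eta_b=1$.
\item[(iv)] If $R_k=Q_k$, then $\iota_k=4$ and $\sigma_k\ge8-6>0$.
\end{enumerate}
So $\sum_k\sigma_k\ge0$. If equality holds, then $7\in Q_k$ for all $k$.
This excludes (ii) and (iii), where equality gives $7\notin Q_{k-1}$.
Hence $g_k=1$, $Q_k=\{7,8\}$ and $R_k=\{2,6\}$ for all $k$. This
configuration is admissible.
\end{proof}

\subsection*{The Gram number}

\begin{prop}\label{gram}
For $\blam=\nu^m$, the operator $X^\dagger X$ acts on the line
$M[\bn^0]$, and hence on $M_0[\bn^0]$, by $\pm z_m(w)$.
\end{prop}

\begin{proof}
By Lemmas \ref{tabs} and \ref{weights} the scalar is, up to sign,
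\begin{equation}\label{sum}
\sum\ \prod_{k\in\Z/m\Z}\frac{\pr W_k^+}{\pr W_k^-}.
\end{equation}
We may sum over all configurations, since the inadmissible ones
contribute $0$.

Let $\C_a$ be the representation of $\C^\times$ of weight $a$. Let
$\mathcal G$ be the tautological line bundle on
$\mathbb P^3=\mathbb P(\C_1\oplus\dots\oplus\C_4)$. Let $\mathcal Q$ and
$\mathcal L$ be the tautological subbundle and quotient bundle on
$\Gr=\Gr(2,\bigoplus_{a\in V}\C_a)$. Let $Y\to\mathbb P^3\times\Gr$ be the
Grassmann bundle of planes $\mathcal R$ in
$$\mathcal Z=(\mathcal G\otimes\C_1)\oplus\C_6\oplus\mathcal Q .$$
The fixed points on $Y^m$ are the configurations, and the tangent
weights are given by $\sum_kW_k^-$. The sum $\sum_kW_k^+$ gives the
weights of the bundle
$$\mathcal E=\bigoplus_k\Bigl(\Hom(\mathcal G_k,\C_4)\oplus
\bigoplus_{a\in U}\Hom(\mathcal Q_k,\C_{a-1})\oplus
\Hom(\mathcal R_k,\mathcal L_{k-1}\otimes\C_{-1})\Bigr),$$
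whose rank is $\dim Y^m$. By Bott's residue formula, (\ref{sum}) is the
Euler number $\int_{Y^m}c_{\rm top}(\mathcal E)$. We compute this in
ordinary cohomology, using standard formulas from \cite{FP}.

Let $\alpha$ and $\alpha'$ run over the partitions in a $2\times(w+3)$
rectangle. The Schur classes $s_\alpha(\mathcal Q^*)$ form a basis of
$H^*(\Gr)$; let $s_\alpha^\vee$ be the dual basis. The dual Cauchy
formula gives
$$c_{\rm top}\Hom(\mathcal R_k,\mathcal L_{k-1})
=\sum_\alpha s_\alpha(\mathcal R_k^*)\,(s_\alpha^\vee)_{k-1}.$$
Hence the Euler number is $\tr B^m$, where
$$B_{\alpha'\alpha}=\int_Y s^\vee_{\alpha'}\,c_1(\mathcal G^*)\,
c_2(\mathcal Q^*)^3\,s_\alpha(\mathcal R^*).$$
The pushforward of $s_\alpha(\mathcal R^*)$ to $\mathbb P^3\times\Gr$ is
$s_{\alpha-(2,2)}(\mathcal Z^*)$ if $\alpha_2\ge2$, and $0$ otherwise.
Next,
$$s_{\alpha-(2,2)}(\mathcal Z^*)=\sum_{\xi'}
c_1(\mathcal G^*)^{|\alpha|-4-|\xi'|}\,s_{\xi'}(\mathcal Q^*),$$
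summed over the $\xi'$ obtained from $\alpha-(2,2)$ by removing a
horizontal strip. Multiplying by $c_1(\mathcal G^*)$ and integrating over
$\mathbb P^3$ selects the strips of size $2$. The factor
$c_2(\mathcal Q^*)^3$ then replaces $\xi'$ by $\xi'+(3,3)$.

So only the indices $\alpha=\xi+(3,3)$, with $\xi$ in a $2\times w$
rectangle, contribute to the trace. On these, the $(\xi',\xi)$-entry of
$B$ is $1$ if
$$|\xi'|=|\xi|\quad\text{and}\quad\xi_1+1\ge\xi_1'\ge\xi_2+1\ge\xi_2',$$
and is $0$ otherwise. The condition says that $\xi'=\xi\pm(1,-1)$, or
that $\xi'=\xi$ and $\xi_1>\xi_2$. Thus $\tr B^m=\tr A_w^{\,m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The first assertion follows from Lemma \ref{tabs}. Let $D$ be the simple
$\RR\otimes\Q$-module such that $D\otimes\C$ is the composition factor
of $M_0$ with nonzero $\bn^0$-space. Write $z=z_m(w)$. By
Proposition \ref{gram}, $X^\dagger X$ acts on $D[\bn^0]$ by $\pm z\neq0$.
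So $D[\bn]\neq0$.

We claim that $\dim D[\bn]=1$, and use Theorem \ref{ariki}. The
coefficient of $\nu^m$ in $F_{\bn^0}\emptyset$ is $v^{\deg T^0}$. Since
$a_{\bn^0D}=1$ and $d_{\nu^mD}(1)=1$, positivity gives
$d_{\nu^mD}=v^{\deg T^0}$. Now take the coefficient of $\nu^m$ in
$F_\bn\emptyset$. By positivity and Lemma \ref{degree}, $a_{\bn D}$ is
bounded coefficientwise by an element of $1+v\N[v]$. It is nonzero and
bar-invariant, so it equals $1$. This proves the claim.

The module $D$ carries a nondegenerate contravariant form, unique up to
a scalar, and so either symmetric or skew. The form (\ref{form}) on the
line $D[\bn^0]$ is nondegenerate, so both forms are symmetric. Choose
$0\neq x_0\in D[\bn^0]$, and scale the form so that $(x_0,x_0)=1$. Let
$\mathcal O=\Z_{(c)}$ and $\Gamma=(\RR\otimes\mathcal O)x_0$. This is a
lattice in $D$, since the $y_r$ act nilpotently. For
$r\in\RR\otimes\mathcal O$, the vector $\psi_{\bn^0}rx_0$ is a multiple
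of $x_0$. The factor is an eigenvalue of $\psi_{\bn^0}r$ on $\Gamma$, so
it lies in $\mathcal O$. Thus $\Gamma[\bn^0]=\mathcal Ox_0$, and
$$\langle x,rx_0\rangle=(\psi_{\bn^0}r^*x,\,x_0)\in\mathcal O
\qquad(x\in\Gamma).$$

This formula shows that the radical of the form on $\Gamma\otimes K$ is
the largest submodule with zero $\bn^0$-space. As $x_0$ generates
$\Gamma\otimes K$, it is the unique maximal submodule. The module $M_0$
has the character of $S^{\nu^m}$, and simple characters are linearly
independent. So every composition factor of $\Gamma\otimes K$ occurs in
$S^{\nu^m}$ over $K$. Therefore the quotient by the radical is $D(m)$.

Let $x_1$ generate the rank one lattice $\Gamma[\bn]$. By (\ref{form}),
$D(m)[\bn]$ has dimension $1$ if $(x_1,x_1)$ is a unit of $\mathcal O$,
and dimension $0$ otherwise. Write $Xx_0=bx_1$ with $b\in\mathcal O$.
Then
$$b^2(x_1,x_1)=(Xx_0,Xx_0)=(X^\dagger Xx_0,x_0)=\pm z .$$
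If $c\nmid z$, then $(x_1,x_1)$ is a unit. If $c$ divides $z$ to an odd
power, then it is not.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

We return to the notation of Section 3.

\begin{lem}\label{crit}
Suppose that $c>0$ is prime to one of $z_1(w)$ and $z_p(w)$, and divides
the other to an odd power. Then the folding congruence fails for
$n=|\nu|$, where $\nu$ is as in Theorem \ref{main3}.
\end{lem}

\begin{proof}
Suppose that $\theta$ satisfies (\ref{cong}), and let $\bn'$ be any
sequence. Counting the fixed points of the cyclic shift on tableaux
gives $\dim S^{\lam^p}[\bn']\equiv\dim S^\lam[\bn']\pmod p$. The numbers
$[S^{\lam^p}:D]$ and $\dim D[\bn']$ are constant on $\sigma$-orbits, and
the orbits outside $\Sigma$ have size $p$. Hence for all $\lam\vdash n$,
$$\sum_\mu d_{\lam\mu}\dim(\theta\mu)[\bn']\equiv\dim S^{\lam^p}[\bn']
\equiv\sum_\mu d_{\lam\mu}\dim D^\mu[\bn']\pmod p .$$
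The matrix $(d_{\lam\mu})$ is unitriangular, so
\begin{equation}\label{dims}
\dim(\theta\mu)[\bn']\equiv\dim D^\mu[\bn']\pmod p
\qquad(\mu\in\mathcal K_n).
\end{equation}

By its uniqueness, the module $D(p)$ of Theorem \ref{main3} lies in
$\Sigma$. It occurs once in $S^{\nu^p}$. Write $D(p)=\theta\mu$. Then
$d_{\nu\mu}\neq0$ by (\ref{cong}), and $D^\mu[\bn^0]\ne0$ by
(\ref{dims}). So $D^\mu=D(1)$. By Theorem \ref{main3}, one of
$D(1)[\bn]$ and $D(p)[\bn]$ is a line and the other is zero. This
contradicts (\ref{dims}).
\end{proof}

\begin{lem}\label{traces}
We have $z_1(w)=w(w+1)/2$. For $w>p$ we have
$$z_p(w)-z_p(w-1)=\beta_pw-\Delta_p .$$
Finally, $z_m(2)=\mathrm{Luc}_m+2$, where
$\mathrm{Luc}_1,\mathrm{Luc}_2,\ldots=1,3,4,7,\dots$ are the Lucas
numbers.
\end{lem}

\begin{proof}
The first formula counts the loops. The connected components of the
graph are given by fixing $|\xi|$. Put $k=\min(|\xi|,2w-|\xi|)$. The
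component is a path whose vertices are labelled by the positive
integers $j=\xi_1-\xi_2+1\in\{k+1,k-1,\dots\}$, with a loop at each
$j\neq1$. Let $J_k$ be its adjacency matrix. Then $J_w$ occurs once in
$A_w$, and each $J_k$ with $k<w$ occurs twice. So
$$z_p(w)-z_p(w-1)=\tr J_w^{\,p}+\tr J_{w-1}^{\,p}.$$
For $1\le s<(k+3)/2$, the vector $j\mapsto\sin\frac{\pi sj}{k+3}$ is an
eigenvector of $J_k$ with eigenvalue $1+2\cos\frac{2\pi s}{k+3}$, and
these are all the eigenvalues. Suppose that $k+3>p$. Then the sum of
$(x+1+x^{-1})^p$ over the $(k+3)$-th roots of unity is $(k+3)\beta_p$.
Removing the terms $x=\pm1$, we get
$$2\tr J_k^{\,p}=(k+3)\beta_p-3^p-
\begin{cases}(-1)^p&\text{if $k$ is odd,}\\0&\text{if $k$ is even.}\end{cases}$$
This gives the second formula. The third follows from $J_0=(0)$,
$J_1=(1)$ and $J_2=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
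Choose an integer $u>p$ which is divisible by $c$ but not by $c^2$ if
$c$ is odd, and by $4$ but not by $8$ if $c=2$. Then $c$ divides each of
$z_1(u)$ and $z_1(u-1)$ exactly once. By Lemma \ref{traces},
$$z_p(u)-z_p(u-1)\equiv-\Delta_p\not\equiv0\pmod c .$$
So $c\nmid z_p(w)$ for at least one $w\in\{u-1,u\}$, and
Lemma \ref{crit} applies. As $u$ can be arbitrarily large, we obtain
infinitely many $n$. For $p=2,3$ the integer $\Delta_p$ is a power of
$p$, and $c\neq p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first show that (1) holds for all large $c$. Consider the quiver
Hecke algebras over $\Z$ of the cyclic quivers, with $h=0$, for a fixed
multiset of at most $187$ residues. Up to relabelling the residues there
are only finitely many of them. Each has finitely many graded simple
modules over $\Q$. These are absolutely simple, so they remain simple in
all large characteristics. The characters of the Specht modules do not
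depend on the field, so (1) follows from the isomorphism of \cite{BK1}.

Next we claim that infinitely many primes $c$ divide $\mathrm{Luc}_p+2$
to an odd power for some odd prime $p$. Otherwise there is an integer
$b>0$ such that $\mathrm{Luc}_p+2$ has the form $by^2$ for infinitely
many odd primes $p$. For odd $p$ we have
$\mathrm{Luc}_p^2+4=5\,\mathrm{Fib}_p^2$, where $\mathrm{Fib}_p$ is the
Fibonacci number. So the equation
$$5x^2=(by^2-2)^2+4$$
has infinitely many integer solutions. Its right hand side has four
distinct roots, and this contradicts Siegel's theorem \cite{Si}.

Take such a pair $(c,p)$, with $c>3$ and $c$ large enough for (1). Since
$\mathrm{Luc}_p+2\equiv3\pmod p$, we have $c\neq p$. As $z_1(2)=3$,
Lemma \ref{crit} with $\ell=w=2$ shows that the folding congruence fails
over $K$ for $n=187$. If (2) were false, then (\ref{tmod}),
Proposition \ref{zero} and (1) would show that it holds.
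\end{proof}

\end{document}
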